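# A sharp threshold for habitat fragmentation in self-segregating metapopulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the self-segregation model, individuals disperse over a network of habitat patches, attracted by their peers and repelled by crowding. The available theory shows that one equilibrium, in which the patches of low degree are vacant, is locally stable. We determine when this equilibrium is actually reached. Every connected network has a critical density $\beta_c$. Above it, all interior solutions converge to that equilibrium. Below it, apart from finitely many densities, there is a continuum of stable fragmented states. We also characterise the closure of the set of attainable patterns and show that, barring an exact resonance, every patch that empties keeps an occupied neighbour. On Erdős–Rényi networks of mean degree $c\ln n$ we find the limit of $\beta_c$, which falls from 1 to 0 as $c$ grows from $1/2$ to 1. On arbitrary networks, approximating $\beta_c$ is NP-hard.

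## I. Introduction

Many species leave part of their suitable habitat unused and live in groups separated by empty patches. De Kemmeter, Carletti and Asllani [1] showed that dispersal alone can produce such patterns. They added attraction between individuals to earlier models of crowded random walks [2,3] and identified an equilibrium in which a patch is occupied exactly when its degree exceeds a cutoff. Their main theorem states that this equilibrium is locally stable, provided that its occupied patches form a single community. Multistability was observed in simulations. A recent extension to several species [4] studies fixed points and simulated trajectories. To our knowledge, the question of when the initial condition decides the final pattern has remained open.

Related equations arise in control theory. Distributed replicator dynamics have local stability results for interior equilibria [5], and convergence results under the assumption that the interaction graph stays connected [6]. That assumption fails precisely when a habitat fragments. Hendrickx and Tsitsiklis [7] proved that type-symmetric consensus systems converge, which implies convergence for the logistic version of the present model but does not identify the limit. For other migration rules, Mandal and Tallapragada [8] gave a sufficient condition on the graph for a unique equilibrium.

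Here we obtain a sharp criterion, valid on every connected network. Section II recalls the model. Section III states the threshold theorem and describes the attainable patterns, and Sec. IV examines how the threshold depends on the topology. We conclude in Sec. V. The proofs are in the Appendices.

## II. The self-segregation process and its equilibria

Consider a simple, connected, undirected graph with $\Omega\ge2$ nodes, adjacency matrix $A$ and degrees $k_i$. The mean-field equations of Ref. [1] for the densities $\rho_i\in[0,1]$ are

$$
\dot\rho_i=\sum_jA_{ij}\left[\frac{\rho_j\,g(\rho_i)}{k_j}-\frac{\rho_i\,g(\rho_j)}{k_i}\right].\tag{1}
$$

We assume that $g\in C^1[0,1]$, that $g(0)=g(1)=0$, and that $h(x)=g(x)/x$ satisfies $h'<0$ on $(0,1]$. This covers the logistic function $g(x)=x(1-x)$ and every positive concave $g$ of this kind that is not linear near 0. Concavity itself is not needed. We rescale time so that $h(0)=g'(0)=1$.

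Put $y_i=\rho_i/k_i$ and call $u_i=k_ih(\rho_i)$ the *level* of node $i$. Then Eq. (1) reads

$$
\dot\rho_i=y_i\,r_i(\rho),\qquad r_i(\rho)=\sum_jA_{ij}\,y_j\,(u_i-u_j).\tag{2}
$$

Mass thus moves towards higher levels. The cube $[0,1]^\Omega$ is invariant, and the average density $\beta=\Omega^{-1}\sum_i\rho_i$ is conserved. A solution is *interior* if it starts in $(0,1)^\Omega$. The *support* of a state is its set of occupied nodes, and its *communities* are the connected components of the support.

Since $\sum_iu_i\dot\rho_i=\frac12\sum_{i,j}A_{ij}y_iy_j(u_i-u_j)^2$, a state is an equilibrium exactly when the level is constant on each community. On a community of level $C$ we have $\rho_i=\phi_i(C)$, where

$$
\phi_i(C)=\begin{cases}h^{-1}(C/k_i),&0\le C<k_i,\\0,&C\ge k_i.\end{cases}
$$

For logistic $g$, this is $(1-C/k_i)_+$.

The function $B(C)=\Omega^{-1}\sum_i\phi_i(C)$ decreases continuously and strictly from 1 to 0 on $[0,k_{\max}]$. For $\beta\in(0,1)$, the *cutoff state* is $\rho^{(\beta)}=\phi(C)$ with $B(C)=\beta$. Its support is $\{i:k_i>C\}$, and it is the equilibrium analysed in Ref. [1]. We call the finitely many values $B(k_i)$ the *jump densities*.

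At a vacant node $u_i=k_i$, and $r_i/k_i$ is the growth rate of a small invading population. We use two classes of states.

- A state is *saturated* if $r_i\le0$ for all $i$, following the terminology of replicator dynamics [9]. Saturated states are equilibria, because $\sum_iy_ir_i=0$. Cutoff states are saturated.
- An equilibrium is *robust* if $\rho_i<1$ for all $i$ and $r_i<0$ at every vacant node.

Finally, a set of nodes is *dominating* if every other node has a neighbour in it. It is a *connected dominating set* (CDS) if it also induces a connected subgraph. Every superset of a CDS is a CDS.

## III. Fragmentation threshold, multistability and attainable patterns

Let $k_*$ be the smallest degree for which $\{i:k_i>k_*\}$ is not a CDS. Thus $\{i:k_i>C\}$ is a CDS exactly when $C<k_*$. Define

$$
\beta_{\rm loc}=B(k_*),\qquad
\beta_c=\max\Big\{\frac1\Omega\sum_i\rho_i:\ \rho\text{ is saturated and its support is not a CDS}\Big\}.\tag{3}
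$$

The states in this maximum form a compact set that contains $\phi(k_*)$, and each has a vacant node. Hence $\beta_{\rm loc}\le\beta_c\le1-1/\Omega$.

**Theorem 1.** *Let $\beta\in(0,1)$.*

1. *Every solution of Eq. (1) converges to an equilibrium.*
2. *The state $\rho^{(\beta)}$ is Lyapunov stable. It is asymptotically stable among states of density $\beta$ if and only if $\beta>\beta_{\rm loc}$.*
3. *If $\beta>\beta_c$, every interior solution of density $\beta$ converges to $\rho^{(\beta)}$. The convergence is exponential unless $\beta$ is a jump density.*
4. *If $\beta<\beta_c$ and $\beta$ is not a jump density, there is a continuum of robust equilibria of density $\beta$ with at least two communities. Each is Lyapunov stable and is the limit of an interior solution. All solutions starting near one of them converge exponentially to equilibria with the same support.*
5. *We have $\beta_c=0$ if and only if the nodes of maximum degree form a CDS.*

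Part 2 removes the single-community hypothesis from the stability result of Ref. [1] and gives the exact condition for asymptotic stability. Parts 3 and 4 are our main result. They show that uniqueness and multistability are separated by one density. Above it, the vacant fraction is the staircase $\#\{i:B(k_i)\ge\beta\}/\Omega$ for every interior initial condition. This proves the quantisation effect reported in Ref. [1] in that regime.

The two thresholds can differ. A crowded community may be unable to invade a bridge node because a sparse community on the other side drains it faster. The next result describes which patterns are reached.

**Theorem 2.** *Let $\rho^*$ be the limit of an interior solution.*

1. *The state $\rho^*$ is saturated, and the convergence is exponential if and only if $\rho^*$ is robust.*
2. *Every robust equilibrium is such a limit. The closure of the set of all such limits is exactly the set of saturated states.*
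3. *If no community of $\rho^*$ has a level equal to the degree of an adjacent vacant node, then the support of $\rho^*$ is dominating.*

Barring this resonance, vacant regions are only one patch deep, and the vacant fraction is at most $k_{\max}/(k_{\max}+1)$. For logistic $g$, resonance is impossible when $\beta\Omega<1/k_{\max}$, because every occupied node then has $k_i-1<u_i<k_i$.

Part 3 also shows that a stable cutoff state may be unreachable. Take a hub carrying two leaves and a pendant path of length two, with logistic $g$ and $\beta<1/15$. Only the hub is occupied in $\rho^{(\beta)}$, so the single-community hypothesis of Ref. [1] holds. Yet no interior solution converges to this state, because the end of the path has no occupied neighbour. The diagonal Jacobian entry at that node is zero, so linearisation cannot detect the obstruction.

## IV. How the topology sets the threshold

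### A. Random networks

Let $J(b)=1-b+b\ln b$, which decreases from 1 to 0 on $[0,1]$. Set $a(c)=0$ for $c\le1/2$ and $a(c)=1$ for $c\ge1$. For $1/2<c<1$, let $a(c)\in(0,1)$ solve $1+J(a)=1/c$.

**Theorem 3.** *Consider the largest component of the Erdős–Rényi graph $G(n,d/n)$ as $n\to\infty$.*

1. *If $d>1$ is fixed, then $1-4/\Omega\le\beta_c\le1-1/\Omega$ with probability tending to one.*
2. *If $d=c\ln n$ with $c>0$ fixed, then $\beta_{\rm loc}$ and $\beta_c$ both converge in probability to $h^{-1}(a(c))$. For logistic $g$, this limit is $1-a(c)$.*

Large sparse networks therefore support stable fragmentation almost up to full capacity. This includes densities at which the cutoff state has no vacant node at all. At a fixed density, multistability disappears as $c$ crosses a value between $1/2$ and 1, before the random graph becomes connected.

### B. Arbitrary networks

The threshold $\beta_{\rm loc}$ can be read off from the degrees and a few connectivity tests. For logistic $g$, Eq. (3) expresses $\beta_c$ as the best value of finitely many convex programmes, one for each candidate support, since $r_i$ at a vacant node is a convex quadratic function of the levels. No efficient general formula exists unless $\mathrm P=\mathrm{NP}$.

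**Theorem 4.** *Let $g$ be logistic and fix $\varepsilon\in(0,1/2)$. It is NP-hard to distinguish networks with $\beta_c<\varepsilon$ from networks with $\beta_c>1-\varepsilon$. For each fixed $\beta\in(0,1)$, it is coNP-hard to decide whether $\rho^{(\beta)}$ attracts every interior solution of density $\beta$.*

## V. Discussion and conclusions

Self-segregation has two regimes. Above $\beta_c$ the degree sequence fixes the final occupancy, while below $\beta_c$ the history of the population matters. The boundary depends on whether an uninvadable population can fail to form a connected dominating set. Since patches without occupied neighbours do not empty outside resonance, wide vacant regions in a simulation may hide small communities below the numerical cutoff.

Two questions remain. Theorem 1 does not settle global attraction at $\beta_c$ itself or at the jump densities below it. We have also not shown that the resonance in Theorem 2 occurs only for a null set of initial conditions. All our results concern the mean-field equations and do not address random extinction in finite populations.

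## Appendix A: Global analysis of the fixed points

### 1. Convergence

For $C\ge0$, let $F_C(\rho)=\sum_i(\rho_i-\phi_i(C))_+$. This is a discrete analogue of the adapted Kruzhkov entropies for conservation laws [10]. The nonzero terms are indexed by $I=\{i:\rho_i>0,\ u_i<C\}$. Fluxes within $I$ cancel, so for almost every $t$,

$$
\dot F_C=-\sum_{i\in I,\ j\notin I}A_{ij}\,y_iy_j\,(u_j-u_i).\tag{A1}
$$

Every summand is nonnegative, because $j\notin I$ means $y_j=0$ or $u_j\ge C$. Hence each $F_C$ is nonincreasing.

*Proof of Theorem 1(1).* All points $\rho$ of the $\omega$-limit set give the same function $C\mapsto F_C(\rho)$. Away from 0 and the degrees, this function fails to be differentiable exactly at the values $u_i(\rho)$. Indeed, each node with $u_i=C$ adds $-\phi_i'(C)>0$ to the jump of the derivative.

The levels therefore take finitely many values on the $\omega$-limit set. Levels determine densities, so this set is finite. Being connected and invariant, it is a single equilibrium. ∎

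An interior solution stays positive by Eq. (2). If $0<C\le\min_iu_i(0)$, then $F_C$ vanishes for all time, so $\rho_i(t)\le\phi_i(C)<1$. Its limit thus has no full node.

### 2. Robust equilibria

**Lemma 1.** *A robust equilibrium $\rho^*$ is Lyapunov stable and is the limit of an interior solution. Nearby solutions converge exponentially to robust equilibria with the same support.*

*Proof.* Let $S$ be the support, $u=(u_i)_{i\in S}$ and $z=\sum_{i\notin S}\rho_i$. Let $L$ be the Laplacian of the subgraph on $S$ with edge weights $y_iy_j$, and let $D=\operatorname{diag}(-k_ih'(\rho_i))_{i\in S}$. A star denotes evaluation at $\rho^*$. Near $\rho^*$,

$$
\dot\rho_S=Lu+O(z),\qquad \dot u=-DLu+O(z).
$$

Put $Q=u^{\mathsf T}L_*u$. Then $|L_*u|^2$ is comparable to $Q$, and $|(L-L_*)u|=o(1)\sqrt Q$ as $\rho\to\rho^*$. Also, $D$ is uniformly positive definite near $\rho^*$. In a small neighbourhood there are thus constants $\kappa,b>0$ with

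$$
\dot Q\le-2\kappa Q+b\sqrt Q\,z,\qquad \dot z\le-\kappa z.
$$

The function $E=Q+b^2z^2/(4\kappa^2)$ then satisfies $\dot E\le-\kappa E$, and $|\dot\rho|=O(\sqrt E)$. A solution travels a distance $O(\sqrt{E(0)})$ while it remains in the neighbourhood. Since $E(\rho^*)=0$, solutions starting close enough never leave, and they converge exponentially with $z\to0$. Their limits have support $S$ and are robust by continuity.

Now extend $g$ to a $C^1$ function on $\mathbb R$. The Jacobian at $\rho^*$ is block triangular. Its vacant block is diagonal with entries $r_i/k_i<0$. Its occupied block $-L_*D_*$ is similar to a negative semidefinite symmetric matrix. The centre subspace therefore has zero vacant coordinates, and the complementary stable subspace projects onto the vacant coordinates.

The strong stable manifold is tangent to this stable subspace [11]. It consequently contains points near $\rho^*$ whose vacant coordinates are all positive. Such points are interior, and their solutions converge to $\rho^*$. ∎

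### 3. Deforming equilibria

Call an equilibrium *shielded* if it has no full node and $r_i<0$ at every vacant node that has an occupied neighbour. Shielded states are saturated. A shielded state is robust exactly when its support is dominating.

We repeatedly use one observation. A small change in the positive level of a community preserves its support and changes its mass continuously and strictly monotonically.

**Lemma 2.** *Let $C_+$ be the highest community level of a nonzero saturated state whose support is not a CDS. Then $C_+\ge k_*$.*

*Proof.* Let $K$ be a community of level $C_+$. A vacant neighbour with $k_i>C_+$ would have $r_i>0$. Hence $K$ is a component of $\{i:k_i>C_+\}$. If $C_+<k_*$, this set is a CDS and equals $K$, a contradiction. ∎

**Lemma 3.**

*(a) Every saturated state is a limit of shielded states with the same support.*

*(b) Every shielded state is a limit of robust equilibria. If its support is nonempty and not a CDS, these can be chosen with the same density and at least two communities.*

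*Proof.* (a) Order the communities by nondecreasing level and raise their levels one at a time. Make each increase small enough to preserve the support and all strict inequalities $r_i<0$ that currently hold.

Consider a vacant node with an occupied neighbour and initially $r_i=0$. The first community adjacent to it has a level $C\le k_i$, since otherwise $r_i<0$. Raising $C$ strictly decreases each corresponding term $y_j(k_i-C)$. Thus $r_i$ becomes negative at that step and stays negative. All final levels are positive, so no node is full.

(b) Let $N$ be the set of vacant nodes without an occupied neighbour. If $N$ is nonempty, let $k$ be its largest degree, and let $K$ be a component of the subgraph induced by its nodes of degree $k$. Give the nodes of $K$ a small common density, so that they form a new community of level greater than $k-1$.

A neighbour of $K$ outside $N$ already had $r_i<0$, and this persists. A neighbour in $N\setminus K$ has degree at most $k-1$ and now has $r_i<0$. The new state is shielded and $N$ has shrunk. Repeating the step gives a robust state.

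If the original state is nonzero, we can take the added mass from an existing community at each step. If its support is not a CDS, either it already has two communities or a new one is created. ∎

**Lemma 4.** *Let $\rho$ be shielded and put $(T_\theta\rho)_i=\min\{\rho_i,\phi_i(\theta)\}$. Then $T_\theta\rho$ is an equilibrium. A node $i$ that is vacant in $T_\theta\rho$ and has an occupied neighbour satisfies $r_i(T_\theta\rho)<0$, unless $k_i=\theta$ and all its occupied neighbours have level $\theta$.*

*Proof.* The map raises each community level below $\theta$ to $\theta$ and vacates the nodes of degree at most $\theta$. It therefore gives an equilibrium.

If $k_i\le\theta$, every term of $r_i$ is nonpositive, and one is negative outside the stated exception. If $k_i>\theta$, the node was already vacant in $\rho$, with $r_i(\rho)<0$. Only terms with $u_j<\theta<k_i$ have changed, and these have decreased. ∎

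### 4. Proof of Theorem 2

Equation (2) gives

$$
\frac{\ln\rho_i(t)}{t}\longrightarrow\frac{r_i(\rho^*)}{k_i}.
$$

As $\rho_i\le1$, the limit is saturated. If $r_i(\rho^*)=0$ at a vacant node, then $\rho_i$ decays more slowly than any exponential. Otherwise $\rho^*$ is robust and Lemma 1 applies. This proves part 1. Part 2 follows from Lemmas 1 and 3, since the saturated states form a closed set.

For part 3, let $Z$ be the set of vacant nodes of $\rho^*$ that have an occupied neighbour. Let $i\in Z$, and let $j$ be such a neighbour. Choose $C$ strictly between $k_i$ and $u_j(\rho^*)$. For large $t$, the edge $ij$ contributes to Eq. (A1), while $y_j$ and $|u_i-u_j|$ are bounded away from zero. Hence $\int_0^\infty\rho_i\,dt<\infty$.

Suppose that the set $N$ of remaining vacant nodes is nonempty, and let $m(t)$ be its mass. Every edge leaving $N$ ends in $Z$. Thus, for some constant $b$,

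$$
\dot m\ge-b\,m\sum_{i\in Z}\rho_i.
$$

The sum is integrable and $m(0)>0$, so $m$ cannot tend to zero. This contradicts the vacancy of $N$. ∎

### 5. Proof of Theorem 1(2)–(5)

*Part 2.* Let $B(C)=\beta$. The identity

$$
\|\rho-\phi(C)\|_1=2F_C(\rho)-\sum_i(\rho_i-\phi_i(C))
$$

shows that this distance never increases, which gives Lyapunov stability.

If $\beta>\beta_{\rm loc}$, the support $S$ of $\rho^{(\beta)}$ is a CDS. A nearby solution of density $\beta$ converges to an equilibrium whose support contains $S$. That equilibrium has a single community, of some level $C'$. Its density would exceed $\beta$ if $C'<C$, and would be below $\beta$ if $C'>C$. Hence $C'=C$. The limit is then bounded by $\rho^{(\beta)}$ and has the same mass, so the two coincide.

If $\beta\le\beta_{\rm loc}$, either $S$ has two components or some vacant node has no neighbour in $S$. Transferring a little mass between two components, or from a component to that node, gives other equilibria of density $\beta$ arbitrarily close to $\rho^{(\beta)}$.

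*Part 3.* The limit is saturated by Theorem 2, so its support is a CDS by Eq. (3). It has a single level $C$. Each vacant node has an occupied neighbour, so saturation forces $k_i\le C$ there. The limit is therefore $\phi(C)=\rho^{(\beta)}$. If $\beta$ is not a jump density, these inequalities are strict and the limit is robust.

*Part 4.* We first find a shielded state of density $\beta$ whose support is not a CDS. If $\beta\le\beta_{\rm loc}$, the state $\rho^{(\beta)}$ will do, because its level is not a degree.

Suppose that $\beta>\beta_{\rm loc}$. By Eq. (3) and Lemma 3(a), there is a shielded state $\rho$ of density greater than $\beta$ whose support is not a CDS. Let $K$ be a community of highest level $C_+$. By Lemma 2, the density of $T_{C_+}\rho$ is at most $B(C_+)\le\beta_{\rm loc}$. Hence $T_\theta\rho$ has density $\beta$ for some $\theta\in(0,C_+)$.

The map $T_\theta$ leaves $K$ unchanged, and Lemma 4 gives $r_i(T_\theta\rho)<0$ at all vacant neighbours of $K$. Choose $\theta'\ge\theta$ close to $\theta$ and different from every degree. Then $T_{\theta'}\rho$ is shielded.

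Restore the density to $\beta$ by slightly lowering the level of $K$. Among vacant nodes, this changes $r_i$ only at neighbours of $K$. There it stays negative by continuity if $\theta'$ is close enough to $\theta$. The resulting state is shielded, and its support lies within that of $\rho$, so it is not a CDS.

Lemma 3(b) now gives a robust equilibrium of density $\beta$ with at least two communities. Exchanging small masses between two of them gives a continuum of such equilibria. Lemma 1 supplies the remaining assertions.

*Part 5.* The nodes of maximum degree form a CDS exactly when $k_*=k_{\max}$. Every community has level below $k_{\max}$, so in that case Lemma 2 gives $\beta_c=0$. Otherwise $\beta_c\ge B(k_*)>0$. ∎

## Appendix B: Analysis of the threshold on random and arbitrary networks

### 1. Proof of Theorem 3

All statements about the random graph hold with probability tending to one.

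*Part 1.* Suppose that a node $v$ of degree 3 is adjacent to two leaves and to a node $w$ of degree 2. Suppose also that the other neighbour $x$ of $w$ has degree at least $12/h^{-1}(5/6)$.

Give $v$ the level $5/2$, leave $w$ and the two leaves vacant, and fill all other nodes completely. The leaves have $r_i<0$, and

$$
r_w=-\frac{h^{-1}(5/6)}{6}+\frac2{k_x}\le0.
$$

This state is saturated, has disconnected support, and has density greater than $1-4/\Omega$.

The giant component converges locally in probability to a Poisson($d$) Galton–Watson tree conditioned to survive [12]. The pattern has positive probability in that tree, so it occurs in the giant component.

*Part 2.* Put $p=d/n$ and $a=a(c)$. We use the following standard facts [13]:

- All but $o(n)$ nodes have degree $(1+o(1))d$, and $k_{\max}=O(d)$.
- The largest component contains all but $o(n)$ nodes, and the other components have bounded size.
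- For fixed $b\in(0,1)$, a $\mathrm{Bin}(n-O(1),p)$ variable is at most $bd$ with probability $n^{-cJ(b)+o(1)}$. The same estimate holds for the probability that it equals a given integer $bd+O(1)$.

In particular, $B(bd)\to h^{-1}(b)$.

*Lower bound.* We may assume $c<1$. Fix $b\in(a,1)$, so that $\eta=1-c(1+J(b))>0$. Let $X$ count the adjacent pairs $(v,w)$ with $k_v=1$ and $k_w=\lfloor bd\rfloor$. Then $\mathbb EX=n^{\eta+o(1)}$.

For two disjoint pairs, condition on the four possible edges between them. The two events are then independent. If none of these edges is present, each probability changes by a factor $1+o(1)$. The only other possible case is the single edge $ww'$, which has probability at most $p$ and changes each probability by a bounded factor. Each counted pair overlaps $O(d)$ counted pairs. Therefore

$$
\mathbb EX^2\le(1+o(1))(\mathbb EX)^2+O(d)\,\mathbb EX,
$$

and Chebyshev's inequality gives $X>0$.

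Such a pair lies in the largest component, since $k_w\to\infty$. The set $\{i:k_i>bd\}$ does not dominate $v$. Thus $\beta_c\ge\beta_{\rm loc}\ge B(bd)$. Letting $b\downarrow a$ proves the lower bound.

*Upper bound.* We may assume $c>1/2$. Fix $0<b_0<b_1<b_2<a$. Call a node *low* if its degree is at most $b_2d$, and *high* otherwise. Choose an integer $\ell\ge1$ with $(\ell+1)cJ(b_2)>1$.

The expected number of nodes with more than $\ell$ low neighbours is at most $n^{1-(\ell+1)cJ(b_2)+o(1)}$. The expected number of nodes of degree between 1 and $\ell$ with only low neighbours is at most $n^{1-c-cJ(b_2)+o(1)}$. Both tend to zero. Hence every node has at most $\ell$ low neighbours, and every non-isolated node has a high neighbour.

For $d=c\ln n$ with any fixed $c>0$, the adjacency matrix satisfies $\|A-\mathbb EA\|=O(\sqrt d)$ [14, Theorem 5.2]. Writing $e(X,Y)=\sum_{i\in X,\,j\in Y}A_{ij}$, we obtain, uniformly over all sets $X,Y$,

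$$
e(X,Y)=p|X||Y|+O\big(\sqrt{d|X||Y|}\big).\tag{B1}
$$

A component $X$ of the subgraph of high nodes has $e(X,X)\ge(b_2d-\ell)|X|$. By Eq. (B1), it has size at least $b_2n/2$, and any two sets of that size are joined by an edge. The high nodes therefore form a CDS of the largest component.

Let $\rho$ be saturated, with density at least $h^{-1}(b_0)$. We show that every high node is occupied.

Divide the support into the set $P$ of nodes of level at most $b_1d$ and the remainder $U$. No edge joins $P$ to $U$. The nodes of $U$ carry mass at most $\Omega B(b_1d)=(h^{-1}(b_1)+o(1))n$. It follows that the set $P'$ of high nodes in $P$ has size at least $\delta n$, for a constant $\delta>0$. Equation (B1) then gives $|U|=O(n/d)$.

Let $W$ be the set of high nodes outside $P$. There is a constant $\alpha>0$ such that

$$
\alpha\,e(i,P')\le e(i,U)\qquad(i\in W).\tag{B2}
$$

For $i\in U$, the left side is zero. For vacant $i$, each neighbour in $P'$ contributes at least

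$$
\frac{h^{-1}(b_1/b_2)\,(b_2-b_1)d}{k_{\max}}\ge\alpha
$$

to $r_i$. Other neighbours in $P$ contribute nonnegatively. A neighbour $j\in U$ contributes at least $-y_ju_j=-g(\rho_j)\ge-1$. Thus Eq. (B2) follows from $r_i\le0$.

Summing Eq. (B2) gives $\alpha\,e(W,P')\le k_{\max}|U|=O(n)$, so $|W|=o(n)$ by Eq. (B1). On the other hand, every $i\in W$ satisfies

$$
b_2d-\ell\le e(i,P')+e(i,W)\le\frac{e(i,W)+\ell}{\alpha}+e(i,W).
$$

Hence $e(W,W)\ge\alpha'd|W|$ for a constant $\alpha'>0$. But Eq. (B1) gives $e(W,W)=o(d)|W|$. So $W$ is empty and the support contains a CDS.

We conclude that $\beta_c<h^{-1}(b_0)$. Letting $b_0\uparrow a$ finishes the proof. ∎

### 2. Proof of Theorem 4

We reduce from 3-SAT. Take a formula with $m\ge3$ clauses, each on three distinct variables. After eliminating pure literals, we may assume that every literal occurs. Put $\Delta=m+40$ and build a graph as follows.

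- Each variable gives two adjacent *literal nodes* $x$ and $\bar x$.
- The $m$ *clause nodes* form a cycle. Each is also joined to its three literals and to its own *contact node*, so it has degree 6.
- A *hub* is joined to all contact nodes.
- Pendant leaves raise the degree of each $x$ to $\Delta^2$, of each $\bar x$ to $\Delta$, and of each contact node to 60.

Let $R$ be the number of nodes so far, and attach $q=\lceil R/\varepsilon\rceil$ further leaves to the hub. The graph is connected and has polynomial size. The hub has the largest degree, and $R/\Omega<\varepsilon$.

*A satisfiable formula gives $\beta_c>1-\varepsilon$.* Fill the hub, the contact nodes and all their leaves completely. For a true variable, occupy $x$ alone at level $\Delta^2/2$. For a false variable, occupy both $x$ and $\bar x$ at level $\Delta/2$. Leave all other nodes vacant.

Vacant leaves and vacant literal nodes have $r_i\le0$. At a clause node, the contact contributes $1/10$ to $r_i$. A true literal $l$ has density $1/2$ and contributes $-1/4+3/k_l\le-7/40$. The other terms are nonpositive. The state is thus saturated, has disconnected support, and has density at least $q/\Omega>1-\varepsilon$.

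*An unsatisfiable formula gives $\beta_c<\varepsilon$.* Let $\rho$ be saturated, with density at least $\varepsilon$. Some leaf of the hub is then occupied. The hub must be occupied too, since otherwise its $r_i$ would be positive. It shares a level $C<1$ with that leaf.

A vacant contact node would also have $r_i>0$, so all contact nodes are occupied at level $C$. Each contributes

$$
\frac{(1-C/60)(6-C)}{60}>0.08
$$

to $r_i$ at its clause node, if that node is vacant. Any occupied literal $l$ contributes at least $-g(\rho_l)\ge-1/4$.

Suppose that all clause nodes are vacant. Then each clause contains a literal with $g(\rho_l)>0.08/3>1/40$. The nodes $x$ and $\bar x$ cannot both have this property. If both are occupied, their common level is below $\Delta$, and so $g(\rho_x)\le u_x/\Delta^2<1/40$. These literals therefore define a satisfying assignment, which is impossible.

Hence some clause node is occupied, necessarily at level $C$. It contributes $(1-C/6)^2>25/36$ to a vacant neighbouring clause node. Since $25/36+0.08>3/4$, that neighbour would have $r_i>0$. Going around the cycle, all clause nodes are occupied.

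Each $x$ now has an occupied neighbour and a larger degree than all its neighbours, so it is occupied. A vacant $\bar x$ would receive more than $(5/36)(\Delta-1)>1/4$ from a clause node, at least $-1/4$ from $x$, and nonnegative terms otherwise. So each $\bar x$ is occupied as well. The support contains every node that is not a leaf and is therefore a CDS. Thus $\beta_c<\varepsilon$.

For the last assertion, fix $\varepsilon<\min\{\beta,1-\beta\}$. Every jump density of the constructed graph is at most $B(1)\le R/\Omega<\beta$. By Theorem 1(3)–(4), the state $\rho^{(\beta)}$ attracts every interior solution of density $\beta$ exactly when the formula is unsatisfiable. ∎
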